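\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\Sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Edgeworth expansions for typical ellipsoids\\ without Cram\'er's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$ with mean zero and
nondegenerate covariance, and let $S_N=N^{-1/2}(X_1+\dots+X_N)$. For $d\ge5$,
G\"otze and Zaitsev [\emph{Ann. Probab.} \textbf{42} (2014) 354--397] obtained the
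rate $O(N^{-1})$ in the central limit theorem for quadratic forms $\Q[S_N]$.
In the worst case no Edgeworth expansion is more accurate. We determine how many
terms of the expansion are valid for a typical ellipsoid. Let $j\ge2$, $d\ge2j$ and
$\E\|X\|^{j+2}<\infty$. With no other assumption on $X$, the expansion holds with
uniform error $o(N^{-j/2})$ for almost every positive definite $\Q$. For $d<2j$ this
fails for every such $\Q$, already for Rademacher vectors. In particular, the rate
$O(N^{-1})$ holds in dimension four for almost all ellipsoids. Given enough moments,
the error is $O(N^{-\theta_d+\eps})$ with $\theta_d=\frac{d+1}4-\frac3{4(d+1)}$. No
exponent larger than $(d+1)/4$ is possible, and this exponent is attained in the mean.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$, $d\ge2$, with $\E X=0$ and
nondegenerate covariance matrix $\mathbb C$. Put $S_N=N^{-1/2}(X_1+\dots+X_N)$. For a
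symmetric matrix $\Q$ write $\Q[y]=\langle\Q y,y\rangle$. The words ``almost every
$\Q$'' refer to Lebesgue measure on symmetric matrices.

If $\E\|X\|^{j+2}<\infty$, the formal Edgeworth expansion of order $j$ is a signed measure
\[
\Psi_N=\Pi_0+N^{-1/2}\Pi_1+\dots+N^{-j/2}\Pi_j,
\]
where $\Pi_0$ is the law of a centered Gaussian vector $G$ with covariance $\mathbb C$.
For $a\in\R^d$ denote
\begin{equation}\label{eq:D}
\begin{gathered}
D_N(\Q,x)=\P\{\Q[S_N-a]\le x\}-\Psi_N\{y:\Q[y-a]\le x\},\\
\Delta_N^{(j)}(\Q,a)=\sup_x|D_N(\Q,x)|.
\end{gathered}
\end{equation}
A Rademacher vector is one distributed uniformly on $\{-1,1\}^d$.

\begin{theorem}\label{T1}
Let $j\ge2$ be an integer.
\begin{itemize}
\item[(i)] Let $d\ge2j$, $\E\|X\|^{j+2}<\infty$ and $a\in\R^d$. Then, for almost every
positive definite $\Q$,
\begin{equation}\label{eq:o}
\Delta_N^{(j)}(\Q,a)=o(N^{-j/2}).
\end{equation}
\item[(ii)] Let $d<2j$, let $X$ be a Rademacher vector and let $a=0$. Then
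\eqref{eq:o} fails for every positive definite $\Q$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $j\ge(d+1)/2$, $\E\|X\|^{j+2}<\infty$ and $a\in\R^d$. Then, for almost every
positive definite $\Q$ and all $\eps>0$,
\[
\Delta_N^{(j)}(\Q,a)=O(N^{-\theta_d+\eps}),\qquad
\theta_d=\frac{d+1}4-\frac3{4(d+1)}.
\]
One cannot replace $\theta_d$ by a number larger than $(d+1)/4$.
\end{theorem}

Both theorems follow from the main result, Theorem \ref{main}, and the lower bound in
Theorem \ref{low}. The law of $X$ may be lattice, atomic or singular. The exceptional
set has to depend on this law. Indeed, if $\Q^{1/2}X$ is a Rademacher vector, then
$N\Q[S_N]$ is an integer, and the distribution function of $\Q[S_N]$ has jumps of
size at least $cN^{-1}$. Since $\|\mathbb AS_N\|^2=(\mathbb A^*\mathbb A)[S_N]$, the
results may also be read as expansions for centered balls, valid for almost every
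linear image $\mathbb AX$ of an arbitrary $X$.

Under Cram\'er's condition, \eqref{eq:o} is classical; see Bhattacharya and Rao (1986).
Expansions for quadratic forms in Hilbert space under smoothness assumptions were
obtained by G\"otze (1979) and Bentkus (1984). For arbitrary laws with four moments,
Ess\'een (1945) proved the rate $N^{-d/(d+1)}$ for centered ellipsoids. Bentkus and
G\"otze (1997) showed that $\Delta_N^{(1)}=O(N^{-1})$ for every nondegenerate $\Q$ if
$d\ge9$, and G\"otze and Zaitsev (2014) reached the smallest possible dimension $d=5$.
For recent work on the dependence on the dimension, see Naumov, Samsonov, Spokoiny and
Ulyanov (2026). Angst and Poly (2017), Bobkov (2018) and Dolgopyat and Fernando (2023)
obtained expansions for discrete laws whose atoms are typical or satisfy Diophantine
conditions, which excludes lattice laws. We know of no earlier result that goes beyond
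the order $N^{-1}$ for arbitrary $X$.

G\"otze and Zaitsev (2014) raised the question of the rates in dimensions $2\le d\le4$.
For $a=0$ the odd terms of the expansion vanish. Hence, if $\E\|X\|^4<\infty$, then for
almost every positive definite $\Q$,
\[
\sup_x\bigl|\P\{\Q[S_N]\le x\}-\P\{\Q[G]\le x\}\bigr|=
\begin{cases}O(N^{-1}),&d=4,\\ O(N^{-13/16+\eps}),&d=3.\end{cases}
\]
For $d=2$ our uniform bound is weaker than Ess\'een's. Theorem \ref{main} does give the
rate $N^{-3/4+\eps}$, which corresponds to Hardy's conjecture, in the $L^6$ mean over
$\Q$ and $x$.

The analogous question in number theory concerns the remainder in the number of integer
points with $\Q[y]\le r^2$. It is $O(r^{d-2})$ for all ellipsoids if $d\ge5$
[G\"otze (2004)]. For almost all ellipsoids it is $O(r^{d/2+\eps})$ [Jarn\'\i k (1928)
for diagonal forms, Schmidt (1960)], which corresponds to $N^{-d/4+\eps}$ in our setting.
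G\"otze (1998) conjectured $O(r^{(d-1)/2+\eps})$, which corresponds to
$N^{-(d+1)/4+\eps}$. This is known in mean square; see Holmin (2013) and Kelmer (2015).
The critical case $d=2j$ of Theorem \ref{T1} requires going beyond the exponent $d/4$,
and $\theta_d>d/4$ for $d\ge3$. We do not reach the conjectured exponent in the uniform
metric, and we say nothing about an individual form $\Q$.

Let us describe the proof. We split $\mathcal L(S_N)$ into a low frequency part, which is
close to $\Psi_N$ in total variation, and a high frequency part $\nu$. With
$r\asymp\sqrt N$, the measure $|\nu|$ gives mass $O(r^{-d})$ to every ball of radius $1/r$,
and $|\widehat\nu|$ has bounded integral over every ball of radius $r$
(Section \ref{s:aux}). No arithmetic information about $X$ is needed. These two properties
control the contribution of one narrow sector of the ellipsoid (Section \ref{s:osc}).
As a function of $\Q$, this contribution has its spectrum in a small piece of the cone of
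matrices of rank one. We obtain square root cancellation between the sectors from the
decoupling theorem of Guo and Zhang (2019), transferred to the cone by the iteration of
Pramanik and Seeger (2007) (Sections \ref{s:dec} and \ref{s:key}). The cancellation holds
in $L^{2d+2}$. This exponent is large enough to absorb the suprema over $x$ and over $N$.
For a different use of decoupling in the circle problem, see Li and Yang (2023).

\section{Results}

Let $\Sy$ be the space of symmetric $d\times d$ matrices with the Hilbert--Schmidt scalar
product, and let $\Sy_+$ be the set of positive definite ones. Throughout,
\[
n=d-1,\qquad q=2(d+1).
\]
We write $\widehat\mu(\xi)=\int e^{i\langle\xi,y\rangle}\mu(dy)$, and $B(y,\rho)$ is the
ball with center $y$ and radius $\rho$. The letter $A$ denotes an arbitrarily large number.
The positive constants $c,C$, and those implied by $\ll$, $\asymp$ and $O(\cdot)$, may
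depend on $d$, $j$, $\mathcal L(X)$, $a$, $\eps$, $A$, and on the compact sets and cutoff
functions that have been fixed. A constant $C$ in an exponent depends on $d$ only.

To define the measures $\Pi_k$, put
$P(\zeta)=\sum_{m=0}^{j+2}\E(i\langle\zeta,X\rangle)^m/m!$ and expand in powers of $z$:
\begin{equation}\label{eq:edge}
\exp\{z^{-2}\log P(z\zeta)\}=\sum_{k\ge0}z^k\,\widehat\Pi_k(\zeta).
\end{equation}
Each $\widehat\Pi_k$ is a polynomial times $\exp\{-\mathbb C[\zeta]/2\}$. For $k\le j$ these
are the usual Edgeworth terms.

\begin{theorem}\label{main}
Let $d\ge2$, $j\ge1$ and $\E\|X\|^{j+2}<\infty$. There is a sequence $\eta_N\to0$, depending
only on $j$ and $\mathcal L(X)$, with the following property. Let $a\in\R^d$, let
$\Omega\subset\Sy_+$ and $I\subset\R$ be compact, and put
\[
D_N^*(\Q,x)=\max\{0,\,|D_N(\Q,x)|-\eta_NN^{-j/2}\}.
\]
Then, for all $\eps>0$,
\begin{align}
\Bigl(\int_\Omega\int_I D_N^*(\Q,x)^q\,dx\,d\Q\Bigr)^{1/q}
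 &\ll N^{-(d+1)/4+\eps},\label{eq:mean}\\
\Bigl(\int_\Omega\sup_{x\in\R}D_N^*(\Q,x)^q\,d\Q\Bigr)^{1/q}
 &\ll N^{-(d+1)/4+1/(2q)+\eps}.\label{eq:sup}
\end{align}
\end{theorem}

Note that $\theta_d=(d+1)/4-3/(2q)$. By \eqref{eq:sup}, the series
$\sum_NN^{q(\theta_d-2\eps)}\sup_xD_N^*(\Q,x)^q$ is integrable over $\Omega$. Its terms are
therefore bounded for almost every $\Q$, and we obtain the following.

\begin{corollary}\label{cor}
Under the conditions of Theorem \ref{main}, for almost every $\Q\in\Sy_+$ and all $\eps>0$,
\[
\Delta_N^{(j)}(\Q,a)=o(N^{-j/2})+O(N^{-\theta_d+\eps}).
\]
\end{corollary}

The exponent $(d+1)/4$ in \eqref{eq:mean} is optimal.

\begin{theorem}\label{low}
Let $X$ be a Rademacher vector, $a=0$, $j\ge1$ and $\Q\in\Sy_+$. Then
\[
\liminf_{N\to\infty,\ N\ \mathrm{even}}N^{(d+1)/4}\int_1^4|D_N(\Q,x)|\,dx>0.
\]
\end{theorem}

If $d\ge2j\ge4$, then $\theta_d>d/4\ge j/2$. If $d<2j$, then $(d+1)/4\le j/2$. Thus
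Corollary \ref{cor} and Theorem \ref{low} yield Theorems \ref{T1} and \ref{T2}.

If the exponent $d/4$ suffices, one may allow indefinite forms and obtain uniformity in the shift.

\begin{theorem}\label{indef}
Let $d\ge3$, $j\ge1$ and $\E\|X\|^{j+2}<\infty$. For almost every $\Q\in\Sy$ and all
$R,\eps>0$,
\[
\sup_{\|a\|\le R}\Delta_N^{(j)}(\Q,a)=o(N^{-j/2})+O(N^{-d/4+\eps}).
\]
In particular, \eqref{eq:o} holds for almost all forms of any signature if $d\ge2j+1$.
\end{theorem}

Replacing $X$, $a$, $\Q$ by $\mathbb C^{-1/2}X$, $\mathbb C^{-1/2}a$,
$\mathbb C^{1/2}\Q\mathbb C^{1/2}$, we assume from now on that $\mathbb C$ is the identity.
We may also assume that $N$ is large.

\section{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{low}]
As in the classical lower bounds for lattice remainders, we test the error against a single
frequency. Write $|\xi|_*=\Q^{-1}[\xi]^{1/2}$. Fix a nonzero $k_0\in\Z^d$ and a smooth
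function $w\ge0$, $w\not\equiv0$, supported in $(1,2)$. Put
\[
\Lambda=\pi\sqrt N|k_0|_*,\qquad \Phi(x)=w(\sqrt x)e^{-i\Lambda\sqrt x},\qquad
I_N=\int\Phi(x)\,d_xD_N(\Q,x).
\]
Integration by parts gives $|I_N|\ll\Lambda\int_1^4|D_N|\,dx$. Hence it suffices to show that
$\Lambda^{n/2}I_N$ has a nonzero limit.

Let $f(y)=\Phi(\Q[y])$. By Parseval's identity,
\[
I_N=(2\pi)^{-d}\int\widehat f(\xi)
\Bigl(\prod_{l=1}^d\cos^N(\xi_l/\sqrt N)-\widehat\Psi_N(-\xi)\Bigr)d\xi.
\]
Polar coordinates and the asymptotic expansion of Bessel functions give
\begin{equation}\label{eq:bes}
|\widehat f(\xi)|\ll\Lambda^{-n/2}\bigl(1+\bigl||\xi|_*-\Lambda\bigr|\bigr)^{-A}
\end{equation}
and, when $|\xi|_*-\Lambda$ stays bounded,
\begin{equation}\label{eq:bes2}
\Lambda^{n/2}\widehat f(\xi)=
\gamma\int w(\rho)\rho^{n/2}e^{i\rho(|\xi|_*-\Lambda)}d\rho+o(1),
\end{equation}
with a complex constant $\gamma=\gamma(\Q)\ne0$. By \eqref{eq:bes}, the term
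$\widehat\Psi_N$ contributes $O(\Lambda^{-A})$.

Divide $\R^d$ into the cells $\xi=\pi\sqrt Nk+\eta$, where $k\in\Z^d$ and
$|\eta_l|\le\pi\sqrt N/2$. For even $N$, the product of cosines lies between $0$ and
$e^{-\|\eta\|^2/2}$, and it converges to the latter function. Moreover,
\[
|\xi|_*-\Lambda=\pi\sqrt N(|k|_*-|k_0|_*)+O(\|\eta\|).
\]
By \eqref{eq:bes}, the cells with $|k|_*\ne|k_0|_*$ together contribute $o(\Lambda^{-n/2})$.
In each of the finitely many other cells, $|\xi|_*-\Lambda\to\langle u_k,\eta\rangle$, where
$u_k=\Q^{-1}k/|k|_*$. By \eqref{eq:bes2} and dominated convergence,
\[
\Lambda^{n/2}I_N\to\gamma(2\pi)^{-d/2}\sum_{|k|_*=|k_0|_*}
\int w(\rho)\rho^{n/2}e^{-\rho^2\|u_k\|^2/2}d\rho\ne0.\qedhere
\]
\end{proof}

\section{Auxiliary lemmas}\label{s:aux}

For $r\ge1$, let $\M(r)$ be the class of finite signed measures $\nu$ on $\R^d$ such that
\begin{align}
|\nu|(B(y,1/r))&\le r^{-d}&&\text{for all }y,\label{M1}\\
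\int_{B(\xi_0,r)}|\widehat\nu(\xi)|\,d\xi&\le1&&\text{for all }\xi_0,\label{M2}\\
\widehat\nu(\xi)&=0&&\text{for }\|\xi\|\le r.\label{M3}
\end{align}
This class is invariant under translations and rotations. If $\nu\in\M(r)$ and $\rho\ge1/r$,
then the measure $\nu_\rho(E)=\rho^{-d}\nu(\rho E)$ belongs to $\M(\rho r)$.

Fix a smooth radial function $\beta$ with $0\le\beta\le1$, equal to $1$ on $B(0,1)$ and
supported in $B(0,2)$.

\begin{lemma}\label{split}
Let $j\ge1$ and $\E\|X\|^{j+2}<\infty$. There are a probability measure $\mu_N$ and a real
function $f_N$ such that $\nu_N=\mu_N-f_N\,dy$ has the following properties.
\begin{itemize}
\item[(a)] The total variation of $\mathcal L(S_N)-\Psi_N-\nu_N$ is $o(N^{-j/2})$.
\item[(b)] $|f_N(y)|\ll(1+\|y\|)^{-A}$ and $|\nu_N|\{\|y\|\ge R\}\ll(1+R)^{-A}$ for $R\ge0$.
\item[(c)] $c'\nu_N\in\M(r)$ with $r=c\sqrt N$, for some constants $c,c'>0$.
\end{itemize}
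\end{lemma}

\begin{proof}
Let $M$ be the power of two with $M\le N<2M$. Put $Y=X\mathbf I\{\|X\|\le\sqrt M\}$ and
$h=N^{-1/2}$. Let $\mu_N$ be the law of $h(Y_1+\dots+Y_N)$. Its distance from
$\mathcal L(S_N)$ in total variation is at most $2N\P\{\|X\|>\sqrt M\}=o(h^j)$.

We have $\widehat\mu_N=g^N$, where $g(\zeta)=\E\exp\{ih\langle\zeta,Y\rangle\}$. Consider
complex $\zeta=\xi+i\eta$ with $\|\eta\|\le1$ and $\|\xi\|\le c_0/h$, where $c_0$ is small and
the scalar product is extended bilinearly. By dominated convergence,
\[
h\E\|Y\|^{j+3}=o(1),\qquad
\E\|X\|^m\mathbf I\{\|X\|>\sqrt M\}=o(h^{j+2-m})\quad(m\le j+2).
\]
Since $|\operatorname{Im}h\langle\zeta,Y\rangle|\le1$, Taylor's formula gives
\begin{equation}\label{eq:tay}
|g(\zeta)-P(h\zeta)|\le o(h^{j+2})(1+\|\zeta\|)^{j+3}.
\end{equation}
In the same way, $g(\zeta)$ and $P(h\zeta)$ are both equal to
$1-h^2\langle\zeta,\zeta\rangle/2+O(h^3(1+\|\zeta\|)^3)$. For small $c_0$ it follows that
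\begin{equation}\label{eq:gauss}
\max\{|g(\zeta)|,|P(h\zeta)|\}\le\exp\{h^2(C-\|\xi\|^2/4)\}.
\end{equation}

The left-hand side of \eqref{eq:edge} is holomorphic in $z$ and is $O(e^{-\|\xi\|^2/4})$ in a
disc $|z|\le c_1/(1+\|\zeta\|)$. For small $c_0$, the radius of this disc is at least $2h$.
Cauchy's estimates yield
\[
|P(h\zeta)^N-\widehat\Psi_N(\zeta)|\ll h^{j+1}(1+\|\zeta\|)^{j+1}e^{-\|\xi\|^2/4}.
\]
Together with \eqref{eq:tay} and \eqref{eq:gauss}, this gives
\begin{equation}\label{eq:cf}
|\widehat\mu_N(\zeta)-\widehat\Psi_N(\zeta)|\le o(h^j)e^{-\|\xi\|^2/10}.
\end{equation}

Put $r=c_0/(4h)$ and define $f_N$ by $\widehat f_N(\xi)=\widehat\mu_N(\xi)\beta(\xi/r)$. By
\eqref{eq:cf} and Cauchy's estimates in $\zeta$, each derivative of
$\widehat f_N-\widehat\Psi_N$ has $L^1$ norm $o(h^j)$. Hence $f_N$ differs from the density of
$\Psi_N$ by at most $o(h^j)(1+\|y\|)^{-A}$. This proves (a) and the first part of (b).
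Inequality \eqref{eq:gauss} with $\xi=0$ bounds the exponential moments of $\mu_N$, which gives
the second part.

Property \eqref{M3} holds by construction. By Ess\'een's concentration inequality and
\eqref{eq:gauss},
\begin{equation}\label{eq:conc}
\sup_y\mu_N(B(y,1/r))\ll r^{-d}\int_{B(0,r)}|g(\xi)|^Nd\xi\ll r^{-d}.
\end{equation}
Since $f_N$ is bounded, \eqref{M1} follows up to a constant.

Finally, $u=|g|^{2\lfloor N/4\rfloor}$ is a nonnegative characteristic function. Let $v$ be the
convolution of the indicator of $B(0,r)$ with itself. Since $\widehat v\ge0$, we have
$\int u(\xi)v(\xi-\xi_0)\,d\xi\le\int uv\,d\xi\ll r^d$, where the last step uses
\eqref{eq:gauss}. Also $v\gg r^d$ on $B(0,r)$. Therefore
\begin{equation}\label{eq:ball}
\sup_{\xi_0}\int_{B(\xi_0,r)}|g(\xi)|^{N/2}d\xi\ll1.
\end{equation}
As $|\widehat\nu_N|\le|g|^N$, this gives \eqref{M2} up to a constant.
\end{proof}

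Fix a real even Schwartz function $\kappa$ on $\R$ such that $\widehat\kappa=1$ on $[-1,1]$ and
$\supp\widehat\kappa\subset[-2,2]$. Put $\kappa_T(u)=T\kappa(Tu)$. We need a variant of
Ess\'een's smoothing inequality.

\begin{lemma}\label{smooth}
Let $F$ be a real function of total variation at most $L$ such that $F(x)+Lx$ is nondecreasing.
Put $F_T=F*\kappa_T$. Then
\[
\|F-F_T\|_{L^q(\R)}\ll LT^{-1/q},\qquad \sup|F|\le4\sup|F_T|+CLT^{-1/2}.
\]
\end{lemma}

\begin{proof}
Since $\|F-F(\cdot-u)\|_1\le L|u|$, we have $\|F-F_T\|_1\ll L/T$. Also $\sup|F-F_T|\ll L$, and
the first bound follows. Let $|F(x_0)|=m>4\sup|F_T|$. By monotonicity, $|F|\ge m/2$ on an
interval of length $m/(2L)$ adjacent to $x_0$. There $|F-F_T|\ge m/4$. Hence $m^2/L\ll L/T$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{indef}}

In both proofs $r=c\sqrt N$ is taken from Lemma \ref{split}, and
\[
F(\Q,x)=\nu_N\{y:\Q[y-a]\le x\}.
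\]
By Lemma \ref{split}(a), $|D_N-F|\le\eta_NN^{-j/2}$ with a sequence $\eta_N\to0$ that does not
depend on $\Q$, $a$ or $x$. Thus it remains to estimate $F$.

\begin{proof}[Proof of Theorem \ref{main}]
The proof uses Lemma \ref{key} below. Let $\nu$ be the translate of $\nu_N$ by $-a$. For
$\Q\in\Omega$, Lemma \ref{split}(b) shows that the function $x\mapsto\int_{\Q[y-a]\le x}f_N\,dy$
has derivative $O(x^{d/2-1}(1+x)^{-A})=O(1)$ for $x>0$. Hence Lemma \ref{smooth} applies to
$F(\Q,\cdot)$ with $L\ll1$. We take $T=N^{qd}$. It then suffices to prove \eqref{eq:mean} and
\eqref{eq:sup} with $D_N^*$ replaced by $|F_T|$, where
\[
F_T(\Q,x)=\int H_T(x-\Q[y])\,\nu(dy),\qquad H_T(u)=\int_{-\infty}^{Tu}\kappa(v)\,dv.
\]

Put $\chi(y)=\beta(y)-\beta(2y)$. Let $\rho$ run through the numbers $2^k/r\le r^\eps$,
$k\ge1$, and let $\rho_1$ be the largest of them. Then
\[
1=\beta(ry)+\sum_\rho\chi(y/\rho)+\bigl(1-\beta(y/\rho_1)\bigr).
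\]
By \eqref{M1} and Lemma \ref{split}(b), the first and the last term contribute $O(r^{-d})$ to
$F_T$. The term with index $\rho$ contributes
\[
\rho^d\int H_{\rho^2T}\bigl(x\rho^{-2}-\Q[y]\bigr)\chi(y)\,\nu_\rho(dy).
\]
We apply Lemma \ref{key} to $c'\nu_\rho\in\M(\rho r)$. Its term $J_0$ contributes $O(r^{-d})$.
Its term $J_1$ contributes
\[
O\bigl(\rho^{d+2/q}(\rho r)^{-(d+1)/2+\eps}\log N\bigr)\quad\text{and}\quad
O\bigl(\rho^{d}(\rho r)^{-(d+1)/2+1/q+\eps}\log N\bigr)
\]
to the norms in \eqref{eq:mean} and \eqref{eq:sup}, respectively. In both expressions the power
of $\rho$ is positive. Summing over the $O(\log N)$ values $\rho\le r^\eps$ and renaming $\eps$,
we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indef}]
Let $\Q$ belong to a compact set $\Omega$ of nondegenerate matrices. All estimates are uniform
in $\|a\|\le R$. Write
\[
\varphi(t)=\int e^{it\Q[y-a]}\nu_N(dy)=\varphi_1(t)-\varphi_2(t),
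\]
where $\varphi_1$ and $\varphi_2$ come from $\mu_N$ and $f_N$. The Fourier transform of
$e^{it\Q[\cdot]}$ has modulus $O(|t|^{-d/2})$, and $\|\widehat f_N\|_1\ll1$. Hence
$|\varphi_2(t)|\ll\min\{1,|t|^{-d/2}\}$. This function is integrable for $d\ge3$, so
Lemma \ref{smooth} again applies with $L\ll1$. With $T=N^d$ it gives
\[
\sup_x|F|\ll\int_{|t|\le2T}|\varphi(t)|\frac{dt}{|t|}+N^{-d/2}.
\]

Let $|t|\le t_0=r^{1-2\eps}$. The derivatives of order $k$ of
$e^{it\Q[y-a]}\beta(y/r^\eps)$ are $O(r^{k(1-\eps)})$. Thus \eqref{M2}, \eqref{M3} and
Lemma \ref{split}(b) give $|\varphi(t)|\ll r^{-A}$. Also $|\varphi(t)|\ll|t|$, since $\nu_N$ has
total mass zero. So this range of $t$ is negligible. On the remaining range, $\varphi_2$
contributes $O(t_0^{-d/2})$.

For $\varphi_1$ we use the symmetrization argument of G\"otze (1979). The truncated vector $Y$ is
the same for all $N\in[M,2M)$. Let $U,U',V$ be independent sums of $M/2$ copies of $M^{-1/2}Y$,
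and put $\tau=tM/N$. Condition on the other $N-M$ summands and apply the Cauchy--Schwarz
inequality in $V$. This gives
\[
|\varphi_1(t)|^2\le G_M(\tau,\Q):=\E\bigl|g\bigl(2\tau\Q(U-U')\bigr)\bigr|^{M/2},
\]
where $g$ is the function from Lemma \ref{split} for $N=M$. The function $G_M$ depends neither on
$N$ nor on $a$.

For $z\ne0$, the map $\Q\mapsto2\tau\Q z$ sends Lebesgue measure on $\Omega$ to a measure with
density $O(\|\tau z\|^{-d})$, supported in a ball of radius $O(\|\tau z\|)$. By \eqref{eq:ball},
\[
\int_\Omega|g(2\tau\Q z)|^{M/2}d\Q\ll r^{-d}+\min\{1,\|\tau z\|^{-d}\}.
\]
As in \eqref{eq:conc}, $\P\{\|U-U'\|\le\rho\}\ll\rho^d$ for $\rho\ge1/r$. Consequently,
$\int_\Omega G_M\,d\Q\ll t_0^{-d}\log M$ for $|\tau|\gg t_0$. Collecting the estimates, we get
\[
\int_\Omega\ \sup_{M\le N<2M}\ \sup_{\|a\|\le R}\ \sup_x|F(\Q,x)|\,d\Q
\ll M^{-d/4+d\eps}\log^2M.
\]
The Borel--Cantelli lemma along the powers of two completes the proof.
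\end{proof}

\section{From probability to oscillatory integrals}\label{s:osc}

In this section we estimate the contribution of one sector at one frequency. Let $r\ge1$ and
$0<\eps\le1/2$, and introduce the parameters
\begin{equation}\label{eq:par}
b=r^\eps,\qquad\lambda\ge r/b,\qquad K=\min\{r,\max\{1,\lambda/r\}\},\qquad
\delta\asymp\min\{1,b/K\}.
\end{equation}
If $K\le b$, then $\delta\asymp1$ and $\lambda\ge b$. If $K>b$, then $\lambda\ge rK\ge K^2$. In
both cases
\begin{equation}\label{eq:par2}
\lambda\delta^2\gg b,\qquad\delta^{-1}\ll K.
\end{equation}

Let $\psi(v)=\int e^{itv}\phi(t)\,dt$, where $\phi$ is a fixed smooth function supported in
$1/2\le|t|\le2$. We call $\chi_\theta$ a \emph{sector cutoff} if:
\begin{itemize}
\item it is supported in $1/2\le\|y\|\le2$, within distance $O(\delta)$ of a ray from the origin;
\item its derivatives of order $k$ are $O(\delta^{-k})$;
\item its radial derivatives of every order are $O(1)$.
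\end{itemize}
Define
\begin{equation}\label{eq:Rt}
R_\theta(\Q,x)=\int\psi\bigl(\lambda(x-\Q[y])\bigr)\chi_\theta(y)\,\nu(dy).
\end{equation}

\begin{lemma}\label{sector}
Uniformly in $\nu\in\M(r)$ and in $\Q$ from a compact subset of $\Sy_+$,
\[
\lambda\int_\R|R_\theta(\Q,x)|^q\,dx\ll b^C\,r^{1-q(d+1)/2}K^{-nq/2}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the point of the ray with $\Q[u]=1$.

\emph{The case $\lambda\ge r^2$.} Here $K=r$ and $\delta\asymp b/r$. The conditions
$m\delta\le\Q[y]<(m+1)\delta$, $m\in\Z$, divide $\supp\chi_\theta$ into $O(1/\delta)$ sets of
diameter $O(\delta)$. By \eqref{M1}, each of them has $|\nu|$-measure $O(\delta^d)$. Since
$\lambda\delta\gg1$ and $\psi$ decays rapidly,
\[
\sup_x|R_\theta|\ll\delta^d,\qquad\int|R_\theta|\,dx\ll\lambda^{-1}\delta^{d-1}.
\]
Thus $\lambda\int|R_\theta|^qdx\ll\delta^{qd-1}\ll b^Cr^{1-qd}$, as required.

\emph{The case $\lambda<r^2$.} Here $rK/b\le\lambda\le rK$ and $\lambda\delta\ll br$. We call a
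quantity negligible if it is $O(r^{-A})$ for all $A$. If $x$ is outside a suitable fixed interval
$I_0\subset(0,\infty)$, then $|R_\theta|\ll(\lambda(1+|x|))^{-A}$. So we need only consider
$x\in I_0$.

Let $h_x(y)$ be the integrand in \eqref{eq:Rt}. Then
$R_\theta=(2\pi)^{-d}\int\widehat\nu(-\xi)\widehat h_x(\xi)\,d\xi$, and
\[
\widehat h_x(\xi)=\int\phi(t)e^{i\lambda tx}
\int e^{i\langle\xi,y\rangle-i\lambda t\Q[y]}\chi_\theta(y)\,dy\,dt.
\]
Let $\ell(\xi)$ be the distance from $\xi$ to the set
$\{2\lambda t\Q y:t\in\supp\phi,\ y\in\supp\chi_\theta\}$, and let
$\Xi=\{\xi:\ell(\xi)\le c\lambda\delta\}$ with $c$ small. We have $\|\xi\|\asymp\lambda$ on
$\Xi$, and $\Xi$ lies within distance $O(\lambda\delta)$ of the line through $0$ and $\Q u$.
Outside $\Xi$, integration by parts in $y$ gives
$|\widehat h_x(\xi)|\ll(\delta\ell(\xi))^{-A}$. By \eqref{eq:par2} and \eqref{M2}, the
contribution of these $\xi$ is negligible.

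We claim that
\begin{equation}\label{eq:sp}
|\widehat h_x(\xi)|\ll\lambda^{-(d+1)/2}\qquad\text{for }\xi\in\Xi.
\end{equation}
Write $y=\rho\omega$ with $\Q[\omega]=1$. On this ellipsoid the phase
$\rho\langle\xi,\omega\rangle$ has exactly two critical points, both nondegenerate. By
\eqref{eq:par2}, the derivatives of order $k$ of the amplitude are $O(\lambda^{k/2})$. The points
within distance $\lambda^{-1/2}$ of the critical points contribute $O(\lambda^{-n/2})$. At
distance $\asymp2^k\lambda^{-1/2}$, each integration by parts gains a factor $2^{-k}$. Hence the
integral in $\omega$ is $O(\lambda^{-n/2})$. The integral of $|\psi(\lambda(x-\rho^2))|$ over
$\rho\asymp1$ is $O(1/\lambda)$, and \eqref{eq:sp} follows.

Divide $\Xi$ into the $O(1/\delta)$ slices
\[
\Xi_m=\{\xi\in\Xi:m\lambda\delta\le\langle\xi,u\rangle<(m+1)\lambda\delta\},
\]
and let $R^{(m)}(x)$ be the contribution of $\Xi_m$ to $R_\theta$. Each slice has diameter
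$O(\lambda\delta)=O(br)$. By \eqref{M2} and \eqref{eq:sp},
\begin{equation}\label{eq:B}
|R^{(m)}(x)|\ll Z:=b^d\lambda^{-(d+1)/2}.
\end{equation}

The functions $R^{(m)}$ are almost orthogonal. Indeed, putting $x=s^2$ and $y=sz$, we get
\[
\widehat h_{s^2}(\xi)=\int s^d\psi\bigl(\lambda s^2(1-\Q[z])\bigr)\chi_\theta(sz)\,
e^{is\langle\xi,z\rangle}dz.
\]
For $s\asymp1$, all derivatives of the amplitude with respect to $s$ are bounded. The part of the
integral with $|1-\Q[z]|>\delta$ is negligible. On the remaining part $\|z-u\|\ll\delta$, so that
$\langle\xi,z\rangle=\lambda\delta(m+O(1))$ for $\xi\in\Xi_m$.

Fix a smooth weight in $s$ that is nonnegative, is compactly supported in $(0,\infty)$, and equals
$1$ when $s^2\in I_0$. Integration by parts in $s$ shows that the integral of
$R^{(m)}(s^2)\overline{R^{(m')}(s^2)}$ against this weight is negligible for $|m-m'|\ge C$.
Together with \eqref{eq:B}, this yields
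\[
\int_{I_0}|R_\theta|^2dx\ll Z^2/\delta,\qquad\sup_{I_0}|R_\theta|\ll Z/\delta.
\]
Therefore
\[
\lambda\int|R_\theta|^qdx\ll\lambda Z^qK^{q-1}\ll b^C(rK)^{1-q(d+1)/2}K^{q-1}
=b^Cr^{1-q(d+1)/2}K^{-nq/2}.\qedhere
\]
\end{proof}

\section{Some facts from decoupling theory}\label{s:dec}

The spectrum of a function is the support of its Fourier transform. For $w\in\R^n$, let
$\Gamma(w)\in\R^{n(n+3)/2}$ be the vector of all monomials in $w$ of degrees one and two. Recall
that $q=2(n+2)$.

\begin{lemma}[Guo and Zhang (2019), Theorem 1.2]\label{GZ}
Let $C_0,\eps>0$. Divide $[0,1]^n$ into dyadic cubes $\theta$ of side $\sigma$. Suppose that
$f_\theta\in L^q(\R^{n(n+3)/2})$ has its spectrum within distance $C_0\sigma^2$ of
$\Gamma(\theta)$. Then
\[
\Bigl\|\sum_\theta f_\theta\Bigr\|_q^q\le
C(n,C_0,\eps)\,\sigma^{-n(q/2-1)-\eps}\sum_\theta\|f_\theta\|_q^q.
\]
\end{lemma}

In degree two, the exponent of $1/\sigma$ in the cited theorem is, apart from $\eps$, the maximum
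of $n(q/2-1)$ and the numbers $l(q-1)-l(l+2)$, $1\le l\le n$. For our $q$ these numbers equal
$l(2n+1-l)\le n(n+1)=n(q/2-1)$. Guo and Zhang use extension operators. The passage to the form
above is standard; see Bourgain and Demeter (2017), Section 5, and Guo and Zorin-Kranich (2020).
The case $n=1$ is due to Bourgain and Demeter (2015).

We need a version for the cone over the matrices $V(w)=(1,w)\otimes(1,w)\in\Sy$. The argument is
that of Pramanik and Seeger (2007) and Bourgain and Demeter (2015).

\begin{lemma}\label{cone}
For every $\eps>0$ there is a dyadic number $\sigma\le1/8$ with the following property. Let
$\delta=\sigma^m$, $m\ge1$. Divide a unit cube contained in $[-2,2]^n$ into cubes $\theta$ of side
$\delta$. Suppose that $f_\theta\in L^q(\Sy)$ has its spectrum within distance $\delta^2$ of
\[
\{\tau V(w):|\tau-1|\le\sigma^2,\ w\in\theta\}.
\]
Then
$\bigl\|\sum_\theta f_\theta\bigr\|_q^q\le\delta^{-n(q/2-1)-\eps}\sum_\theta\|f_\theta\|_q^q$.
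\end{lemma}

\begin{proof}
For a union $\Theta$ of the cubes, write $f_\Theta=\sum_{\theta\subset\Theta}f_\theta$. Let
$\Theta=w_0+[0,\sigma^k]^n$ be a cube of generation $k$, where $0\le k<m$, and let $\Theta'$ run
through its subcubes of side $\sigma^{k+1}$.

Define a linear map $\mathbb G$ of $\R^d$ by $\mathbb G(1,w)=(1,\sigma^{-k}(w-w_0))$. The map
$\mathbb A\mapsto\mathbb G\mathbb A\mathbb G^*$ takes $\tau V(w)$ to
$\tau V(\sigma^{-k}(w-w_0))$, and its norm is at most $C(n)\sigma^{-2k}$. Make the dual linear
change of variables in $\Sy$. The spectrum of $f_{\Theta'}$ then lies within distance
$C(n)\sigma^2$ of the image under $V$ of the corresponding cube of side $\sigma$ in $[0,1]^n$.

Apart from the upper left entry, the distinct entries of $V(w)$ are the coordinates of
$\Gamma(w)$. We fix the variable dual to the upper left entry, apply Lemma \ref{GZ} in the other
variables, and integrate. This gives
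\[
\|f_\Theta\|_q^q\le C(n,\eps)\,\sigma^{-n(q/2-1)-\eps/2}\sum_{\Theta'}\|f_{\Theta'}\|_q^q.
\]
Choose $\sigma$ so small that $C(n,\eps)\le\sigma^{-\eps/2}$, and iterate over $k=0,\dots,m-1$.
\end{proof}

\section{From decoupling to probability}\label{s:key}

We now prove the estimate used in the proof of Theorem \ref{main}. Recall that
$H_T(u)=\int_{-\infty}^{Tu}\kappa(v)\,dv$, and that $\chi$ is smooth and supported in
$1/2\le\|y\|\le2$.

\begin{lemma}\label{key}
Let $r\ge1$, $T\ge2$, $\nu\in\M(r)$ and $\eps>0$, and let $\Omega\subset\Sy_+$ be compact. Then,
for $\Q\in\Omega$,
\[
\int H_T(x-\Q[y])\chi(y)\,\nu(dy)=J_0(\Q,x)+J_1(\Q,x),
\]
where $|J_0|\ll r^{-d}$ and
\[
\|J_1\|_{L^q(\Omega\times\R)}\ll r^{-(d+1)/2+\eps}\log T,\qquad
\Bigl\|\sup_x|J_1|\Bigr\|_{L^q(\Omega)}\ll r^{-(d+1)/2+1/q+\eps}\log T.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bounds with $C\eps$ in place of $\eps$, for $\eps\le1/2$. Let $b=r^\eps$
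and $\psi(u)=H_1(u)-H_1(u/2)$. This is a Schwartz function with spectrum in $1/2\le|t|\le2$, so it
has the form considered in Section \ref{s:osc}. We have
\[
H_T(u)=H_{\lambda_0}(u)+\sum_\lambda\psi(\lambda u).
\]
Here $\lambda$ runs through those of the numbers $T,T/2,T/4,\dots$ that are at least $r/b$, and
$\lambda_0<r/b$ is the next one. The sum has $O(\log T)$ terms. Let $J_0$ be the contribution of
$H_{\lambda_0}$, and let $J_1$ be that of the sum.

The derivatives of order $k$ of the function $y\mapsto H_{\lambda_0}(x-\Q[y])\chi(y)$ are
$O((r/b)^k)$. Its Fourier transform is therefore $O((b\|\xi\|/r)^{-A})$. By \eqref{M2} and
\eqref{M3}, $|J_0|\ll b^{-A}$. For large $A$ this is $O(r^{-d})$.

Fix $\lambda$ and put
\[
R(\Q,x)=\int\psi\bigl(\lambda(x-\Q[y])\bigr)\chi(y)\,\nu(dy).
\]
We shall prove that
\begin{equation}\label{eq:goal}
\lambda\int_\Omega\int_\R|R|^q\,dx\,d\Q\ll b^Cr^{1-q(d+1)/2}.
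\end{equation}
Since $\lambda\ge r/b$, this gives the first bound for $J_1$. The function $R(\Q,\cdot)$ has its
spectrum in $[-2\lambda,2\lambda]$. By Bernstein's inequality,
$\sup_x|R|^q\ll\lambda\int|R|^qdx$. So \eqref{eq:goal} gives the second bound as well.

Take $\sigma$ from Lemma \ref{cone}. It depends only on $d$ and $\eps$. Choose
$\delta=\sigma^m$, $m\ge1$, to satisfy \eqref{eq:par}. Using smooth partitions of unity, we divide
$\phi$ and $\chi$ into a bounded number of pieces with small supports, and we treat each pair of
pieces separately. After a rotation, we may assume the following for all $t\in\supp\phi$ and
$y\in\supp\chi$:
\[
y=y_1(1,w),\qquad y_1>0,\qquad w\in[-1/4,1/4]^n,\qquad |ty_1^2/\tau_0-1|\le\sigma^2,
\]
where $\tau_0$ is a fixed number with $|\tau_0|\asymp1$.

Take a smooth partition of unity in $w$ made of translates of one function. The function is
supported in a cube of side $\delta$, and the translations form the lattice $(\delta/2)\Z^n$.
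Split the translates into $2^n$ classes according to parity, and treat each class separately.
Within a class, the relevant supports are distinct cubes $\theta$ of a partition as in
Lemma \ref{cone}. Multiplying these functions by $\chi$, we obtain $O(\delta^{-n})$ sector cutoffs
$\chi_\theta$. We may thus assume that $R=\sum_\theta R_\theta$, with $R_\theta$ as in
\eqref{eq:Rt}.

Since $\Q[y]=y_1^2\langle\Q,V(w)\rangle$, we have
\begin{equation}\label{eq:spec}
R_\theta(\Q,x)=\iint\phi(t)e^{i\lambda tx}
e^{-i\lambda ty_1^2\langle\Q,V(w)\rangle}\chi_\theta(y)\,\nu(dy)\,dt.
\end{equation}

It remains to localize in $\Q$. Choose compact sets
$\Omega\subset\Omega_1\subset\Omega_2\subset\Sy_+$, each contained in the interior of the next.
Fix a Schwartz probability density on $\Sy$ that is positive at $0$ and has its spectrum in the
unit ball. Rescale it so that its spectrum lies in the ball of radius $|\tau_0|\lambda\delta^2$.
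Let $W$ be its convolution with the indicator of $\Omega_1$. By \eqref{eq:par2},
\[
0\le W\le1,\qquad W\gg1\ \text{ on }\Omega,\qquad
\int_{\Sy\setminus\Omega_2}W^q\,d\Q\ll b^{-A}.
\]

By \eqref{eq:spec}, for each fixed $x$ the functions $WR_\theta$ satisfy the conditions of
Lemma \ref{cone} after a dilation of $\Q$ by the factor $\lambda\tau_0$. Applying that lemma and
integrating in $x$, we obtain
\begin{equation}\label{eq:last}
\lambda\int_\Omega\int_\R|R|^q\,dx\,d\Q\ll
\delta^{-n(q/2-1)-\eps}\sum_\theta\int_\Sy W^q\,\lambda\int_\R|R_\theta|^q\,dx\,d\Q.
\end{equation}
For $\Q\in\Omega_2$ we use Lemma \ref{sector}. For all other $\Q$ we use the bound
$\lambda\int|R_\theta|^qdx\ll1$, which follows from Minkowski's inequality and \eqref{M1}. There
are $O(\delta^{-n})$ sectors, and $\delta^{-1}\ll K\le r$. Hence the right-hand side of
\eqref{eq:last} is
\[
\ll K^{nq/2+\eps}\bigl(b^Cr^{1-q(d+1)/2}K^{-nq/2}+b^{-A}\bigr)\ll b^{C+1}r^{1-q(d+1)/2},
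\]
provided that $A$ is large. This proves \eqref{eq:goal} and the lemma.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \textsc{Angst, J.} and \textsc{Poly, G.} (2017). A weak Cram\'er condition and application to Edgeworth expansions. \emph{Electron. J. Probab.} \textbf{22}.
\item \textsc{Bentkus, V.} (1984). Asymptotic expansions for distributions of sums of independent random elements in a Hilbert space. \emph{Lithuanian Math. J.} \textbf{24}.
\item \textsc{Bentkus, V.} and \textsc{G\"otze, F.} (1997). Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. \emph{Probab. Theory Related Fields} \textbf{109} 367--416.
\item \textsc{Bhattacharya, R. N.} and \textsc{Ranga Rao, R.} (1986). \emph{Normal Approximation and Asymptotic Expansions}. Krieger.
\item \textsc{Bobkov, S. G.} (2018). Central limit theorem and Diophantine approximations. \emph{J. Theoret. Probab.} \textbf{31}.
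\item \textsc{Bourgain, J.} and \textsc{Demeter, C.} (2015). The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math.} \textbf{182} 351--389.
\item \textsc{Bourgain, J.} and \textsc{Demeter, C.} (2017). A study guide for the $l^2$ decoupling theorem. \emph{Chin. Ann. Math. Ser. B} \textbf{38} 173--200.
\item \textsc{Dolgopyat, D.} and \textsc{Fernando, K.} (2023). An error term in the central limit theorem for sums of discrete random variables. \emph{Int. Math. Res. Not.}
\item \textsc{Ess\'een, C.-G.} (1945). Fourier analysis of distribution functions. \emph{Acta Math.} \textbf{77} 1--125.
\item \textsc{G\"otze, F.} (1979). Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 333--355.
\item \textsc{G\"otze, F.} (1998). Lattice point problems and the central limit theorem in Euclidean spaces. \emph{Doc. Math.}, Extra Vol. ICM III, 245--255.
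\item \textsc{G\"otze, F.} (2004). Lattice point problems and values of quadratic forms. \emph{Invent. Math.} \textbf{157} 195--226.
\item \textsc{G\"otze, F.} and \textsc{Zaitsev, A. Yu.} (2014). Explicit rates of approximation in the CLT for quadratic forms. \emph{Ann. Probab.} \textbf{42} 354--397.
\item \textsc{Guo, S.} and \textsc{Zhang, R.} (2019). On integer solutions of Parsell--Vinogradov systems. \emph{Invent. Math.} \textbf{218} 1--81. arXiv:1804.02488.
\item \textsc{Guo, S.} and \textsc{Zorin-Kranich, P.} (2020). Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems. \emph{Adv. Math.} \textbf{360}.
\item \textsc{Holmin, S.} (2013). The number of points from a random lattice that lie inside a ball. arXiv:1311.2865.
\item \textsc{Jarn\'\i k, V.} (1928). \"Uber Gitterpunkte in mehrdimensionalen Ellipsoiden. \emph{Math. Ann.} \textbf{100} 699--721.
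\item \textsc{Kelmer, D.} (2015). On the mean square of the remainder for the Euclidean lattice point counting problem. arXiv:1512.06012.
\item \textsc{Li, X.} and \textsc{Yang, X.} (2023). An improvement on Gauss's circle problem and Dirichlet's divisor problem. arXiv:2308.14859.
\item \textsc{Naumov, A.}, \textsc{Samsonov, S.}, \textsc{Spokoiny, V.} and \textsc{Ulyanov, V.} (2026). Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722.
\item \textsc{Pramanik, M.} and \textsc{Seeger, A.} (2007). $L^p$ regularity of averages over curves and bounds for associated maximal operators. \emph{Amer. J. Math.} \textbf{129} 61--103.
\item \textsc{Schmidt, W. M.} (1960). A metrical theorem in geometry of numbers. \emph{Trans. Amer. Math. Soc.} \textbf{95} 516--529.
\end{list}
\endgroup

\end{document}
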